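\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\duk}{\noindent {\bf Proof. }}
\newcommand{\kduk}{\hfill $\Box$\bigskip}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\gex}{\mathrm{gex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{veta}{Theorem}[section]
\newtheorem{lema}[veta]{Lemma}
\newtheorem{coro}[veta]{Corollary}
\newtheorem{defi}[veta]{Definition}
\newtheorem{prob}[veta]{Problem}

\begin{document}

\title{Ordered hypergraphs versus ordered graphs: exact asymptotics for F\"uredi's path and a family of separating trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a simple ordered hypergraph on $n$ vertices avoiding $G_1=(\{1,3\},\{1,5\},\{2,3\},\{2,4\})$ has at most
$(1+o(1))\,n\log_2n$ edges and at most $(6+o(1))\,n\log_{27/4}n$ incidences, and that both constants are best possible.
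This replaces Klazar's bound $n(\log n)^2(\log\log n)^3$ and answers his question on the exact asymptotics. For every
orderly bipartite forest we prove that the hypergraph extremal function exceeds the graph extremal function $n\cdot d(n)$
by a factor of at most $d(n)^{o(1)}$. The two functions need not have the same order: for every $c$ we construct an orderly
bipartite tree for which their ratio is $\gg(\log\log n)^c$.
\end{abstract}

\section{Introduction and motivation}

Consider a family $H$ of distinct nonempty subsets of $[n]=\{1,\dots,n\}$, called edges. Suppose that there are no five
vertices $v_1<\dots<v_5$ such that the pairs $\{v_1,v_3\}$, $\{v_1,v_5\}$, $\{v_2,v_3\}$, $\{v_2,v_4\}$ lie in four
distinct edges. In other words, $H$ avoids the ordered path
$$
G_1=(\{1,3\},\{1,5\},\{2,3\},\{2,4\}).
$$
We ask for the largest possible values $\ex_e(G_1,n)$ of $|H|$ and $\ex_i(G_1,n)$ of $\sum_{E\in H}|E|$. All logarithms
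without a subscript are binary, $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$.

If $H$ is a graph, the maximum number of edges $\gex(G_1,n)$ has order $n\log n$. This goes back to F\"uredi \cite{fure}
and Bienstock and Gy\H ori \cite{bg}, who worked with 0-1 matrices. For matrices, Tardos \cite{tard} found the asymptotics
$n\log n+O(n)$. The hypergraph problem is due to Klazar \cite[Theorem 3.3]{klaz}, who proved that
\begin{equation}\label{old}
n\log n\ll\ex_e(G_1,n)\le\ex_i(G_1,n)\ll n(\log n)^2(\log\log n)^3
\end{equation}
and asked for the exact asymptotics of $\ex_e(G_1,n)$ \cite[Problem 3.4]{klaz}. We know of no later improvement of
(\ref{old}). The order of magnitude can be found by counting cliques.

\begin{lema}\label{cliq}
A $G_1$-free simple graph with $e$ edges has at most $4e$ cliques with two or more vertices.
\end{lema}
\duk
If an edge $\{a,b\}$, $a<b$, had three common neighbours after $b$, these five vertices would span a copy of $G_1$. So each
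edge consists of the first two vertices of at most four cliques.
\kduk

\noindent
Together with an argument of Gerbner and Palmer \cite{gp} (Lemma~\ref{greedy} below) this already gives
$\ex_e(G_1,n)\le n+5\,\gex(G_1,n)$. The leading constants need a description of the typical edge of $H$. We shall prove that
\begin{equation}\label{new}
\ex_e(G_1,n)\sim n\log n,\qquad \ex_i(G_1,n)\sim\frac{6}{\log(27/4)}\,n\log n=2.177\ldots\cdot n\log n.
\end{equation}
Thus large edges do not increase the number of edges asymptotically, but they do increase the number of incidences.

Klazar derived (\ref{old}) from a general theorem \cite[Theorem 3.1]{klaz}, which bounds $\ex_e(F,n)$ for a graph $F$ in
terms of the graph extremal functions of $F$ and of certain larger graphs, the blow-ups of $F$. It is useful for
{\em orderly bipartite forests\/}, the forests with a vertex partition $A<B$ such that every edge joins $A$ to $B$. Klazar
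and Marcus \cite{km} used it to show that $\ex_e(F,n)\ll n$ for orderly bipartite matchings. The same bound was obtained
independently by Balogh, Bollob\'as and Morris \cite{bbm}, and Zhang \cite{zhang} gave further bounds by means of matrices.
These results and (\ref{new}) suggest that
\begin{equation}\label{guess}
\ex_e(F,n)\asymp\gex(F,n)
\end{equation}
might hold for every orderly bipartite forest $F$ with at least two edges. We show that (\ref{guess}) is nearly true, but false.

We need three results on matrices. For a 0-1 matrix $P$, let $\Ex(P,n)$ be the maximum number of 1's in an $n\times n$ 0-1
matrix which has no submatrix dominating $P$. An orderly bipartite forest $F$ has a matrix $P_F$ with rows $A$ and columns
$B$. Pach and Tardos \cite{pata} proved that $\gex(F,n)\ll\Ex(P_F,n)\log n$, and Gishboliner and Li \cite{gl} proved that
$\Ex(P_F,n)\le n^{1+O(1/\log\log n)}$. Hence
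\begin{equation}\label{GL}
\gex(F,n)\ll n^{1+\varepsilon}\quad\mbox{for every orderly bipartite forest $F$ and $\varepsilon>0$.}
\end{equation}
Let $P_T$ be the $2\times(T+2)$ matrix whose first column has two 1's and whose other $T+1$ columns have one 1 each, lying
alternately in the two rows. Pettie and Tardos \cite{peta} proved that for every fixed $T\ge2$,
\begin{equation}\label{PT}
\Ex(P_T,n)\asymp n\,(\log n/\log\log n)^T.
\end{equation}

The paper is arranged as follows. Theorem~\ref{general} bounds $\ex_e(F,n)$ in terms of $\gex(F,n)$ alone. If
$\gex(F,n)\asymp n\cdot d(n)$, the main factor lost is $d(d(n))$. Theorem~\ref{exact} gives (\ref{new}) with error terms.
Theorem~\ref{separ} refutes (\ref{guess}) by trees for which a factor of at least $d(d(n))^{1/2}$ must be lost. The smallest
of them has nine edges. The last section lists what remains open.

\section{Definitions and bounding hypergraphs by cliques}

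We use the terminology of \cite{klaz}. A {\em hypergraph\/} $H$ is a finite list of finite nonempty subsets of $\N$. Edges
are {\em distinct\/} if they are different members of the list, and $H$ is {\em simple\/} if no set is listed twice. The
{\em size\/} $e(H)$ is the number of edges and the {\em weight\/} $i(H)$ is the sum of their cardinalities.

\begin{defi}
A hypergraph $H$ {\em contains\/} a graph $F$ if some increasing injection of the vertices of $F$ maps the edges of $F$ to
subsets of distinct edges of $H$. Otherwise $H$ is {\em $F$-free\/}. The functions $\ex_e(F,n)$ and $\ex_i(F,n)$ are the
maximum size and the maximum weight of a simple $F$-free hypergraph with vertices in $[n]$, and $\gex(F,n)$ is the maximum
size of a simple $F$-free graph with vertices in $[n]$.
\end{defi}

Clearly $\gex(F,n)\le\ex_e(F,n)\le\ex_i(F,n)$. By \cite[Theorem 2.3]{klaz}, if $F$ has at least two edges and no two of them
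satisfy $E<E'$, then
\begin{equation}\label{weight}
\ex_i(F,n)\ll\ex_e(F,n).
\end{equation}
This covers the orderly bipartite forests. Let $k_r(G)$ be the number of $r$-vertex cliques of a graph $G$. The next lemma is
the argument of Gerbner and Palmer \cite{gp} for Berge hypergraphs, which is not affected by the ordering.

\begin{lema}\label{greedy}
Let $F$ be a simple graph. For every simple $F$-free hypergraph $H$ on $[n]$ there is a simple $F$-free graph $G$ on $[n]$ with
$e(H)\le n+e(G)+\sum_{r\ge2}k_r(G)$.
\end{lema}
\duk
Go through the edges of $H$ and let each of them select a two-element subset that has not been selected before, if it has one.
The selected pairs form an $F$-free graph $G$. An edge that selected nothing is a singleton or a clique of $G$.
\kduk

Given $F$, let $d(n)$ be the least positive integer such that $\gex(F,m)\le d(n)\,m/2$ for all $m\le n$. The function $d$ is
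nondecreasing and $d(n)\le n$. Its iterates are $d_1=d$ and $d_{j+1}(n)=d_j(d(n))$.

\begin{veta}\label{general}
If $F$ is a simple graph with $p$ vertices and at least two edges, then for every $n\in\N$
$$
\ex_e(F,n)\le n+(p-1)\cdot\gex(F,n)\cdot d_2(n)d_3(n)\cdots d_{p-2}(n).
$$
\end{veta}
\duk
An $F$-free graph has no clique with $p$ vertices. By Lemma~\ref{greedy} it is enough to show that every $F$-free graph $G$
with at most $n$ vertices satisfies $k_r(G)\le e(G)\,d_2(n)\cdots d_{r-1}(n)$. This is trivial for $r=2$. Let $r\ge3$. Remove
the vertices one at a time, always taking a vertex $v$ of minimum degree, and let $N_v$ be its neighbourhood at that moment.
Then $|N_v|\le d(n)$ and $\sum_v|N_v|=e(G)$. The graph $G[N_v]$ is $F$-free, so it has at most $|N_v|\,d_2(n)$ edges. By
induction,
$$
k_r(G)=\sum_vk_{r-1}(G[N_v])\le\sum_v|N_v|\,d_2(n)\cdot d_3(n)\cdots d_{r-1}(n).
$$
\kduk

\begin{coro}\label{cor}
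For every orderly bipartite forest $F$ with at least two edges and every $\varepsilon>0$,
$$
\gex(F,n)\le\ex_e(F,n)\le\ex_i(F,n)\ll\gex(F,n)\cdot(\gex(F,n)/n)^{\varepsilon}.
$$
\end{coro}
\duk
A star shows that $\gex(F,n)\ge n-1$. Placing $F$-free graphs one after another gives an $F$-free graph. Hence
$\gex(F,n)\ge\lfloor n/m\rfloor\gex(F,m)$ and $d(n)\ll\gex(F,n)/n$. By (\ref{GL}), $d_j(n)\le d_2(n)\ll d(n)^{\varepsilon/p}$ for
$j\ge2$, where $p$ is the number of vertices of $F$. Apply Theorem~\ref{general} and (\ref{weight}).
\kduk

\noindent
In particular, the three functions are linear for the same forests. The corollary also sharpens \cite[Theorem 4.2]{klaz} on star
forests: the graph bound $n\beta$ given there, with $\beta$ of inverse Ackermann type, yields the hypergraph bound
$n\beta^{1+\varepsilon}$.

\section{The size and the weight of $G_1$-free hypergraphs}

Let $n$ be large and put
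$$
\Delta=n\log n/\log\log n,\qquad L=\sqrt{\log n}.
$$
Let $H$ be a simple $G_1$-free hypergraph on $[n]$. We show that, apart from $O(\Delta)$ edges, $H$ looks like a graph in which
some vertices are doubled. The counting extends the logarithmic charging used for matrices in \cite{fure,tard}, and we phrase
it as follows. If a real interval lies on one side of a point $c$ and its ends have distances $r\le r'$ from $c$, its
{\em width from $c$} is $\log(r'/r)$. Suppose that some open intervals lie on one side of $c$, at distances between $r$ and $r'$,
and cover no point more than $k$ times. Then their widths from $c$ add up to at most $k\log(r'/r)$.

Discard the singleton edges of $H$. As in the proof of \cite[Theorem 2.3]{klaz}, cut each edge with ten or more vertices into
consecutive pieces with five to nine vertices. Call the result $H_0$. Its size and weight are at least $e(H)-n$ and $i(H)-n$. A
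copy of $G_1$ cannot use two pieces of one edge, so $H_0$ is $G_1$-free. A set with at most four elements is listed in $H_0$ at
most once, and a larger set at most three times, since four copies of it would contain $G_1$.

If a vertex $a$ lies in at least four edges $E$ of $H_0$, let $u(a)$ be the fourth largest of the numbers $\max E$, counted with
multiplicity, and delete the edges $E\ni a$ with $\max E>u(a)$. If $a$ lies in fewer edges, delete them all. Doing this for all
$a$ simultaneously, we lose at most $3n$ edges and obtain a hypergraph $H_1$ in which
\begin{equation}\label{maxE}
a\in E\ \Longrightarrow\ \max E\le u(a).
\end{equation}
A {\em pair\/} $ac$ is a two-element subset of an edge of $H_1$, written so that $a<c$. Let $R(a)$ be the set of all $c$ for
which $ac$ is a pair. Let $\nu(a,c)$ be the fifteenth element of $R(a)$ after $c$, or $\infty$ if there is none. If
$\nu(a,c)<u(a)$, let $I(a,c)$ be the open real interval $(\nu(a,c),u(a))$.

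\begin{lema}\label{key}
The hypergraph $H_1$ has the following properties.
\begin{enumerate}
\item If $a<b<c<d$ and $ac$, $bc$, $bd$ lie in three distinct edges, then $u(a)\le d$.
\item If $a<b<c$ and $ac$, $bc$ lie in two distinct edges, then $u(a)\le\nu(b,c)$.
\item For fixed $c$, no point lies in more than eight of the intervals $I(a,c)$.
\end{enumerate}
\end{lema}
\duk
1. Four edges of $H_0$ contain $a$ and a vertex $\ge u(a)$. One of them differs from the three given edges. If $u(a)>d$, it
completes a copy of $G_1$.

2. Each of the two edges has at most seven vertices after $c$. So one of the first fifteen elements $d$ of $R(b)$ after $c$ lies
in neither of them, and part 1 applies.

3. Among any nine pairs ending in $c$ there are two that lie in distinct edges. Their intervals are disjoint by part 2.
\kduk

If $\nu(a,c)<u(a)$, we set
$$
x(a,c)=\frac{\nu(a,c)-c}{u(a)-c}\in(0,1).
$$
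Put $D(a)=u(a)-a$. The pair $ac$ is {\em good\/} if $\nu(a,c)<u(a)$ and
\begin{equation}\label{good}
\frac1L\le x(a,c)\le1-\frac1L,\qquad c-a\ge\frac{D(a)}L,\qquad u(a)-c\notin\Big[\frac{D(c)}L,\,L\,D(c)\Big].
\end{equation}
The other pairs are {\em bad\/}. Note that $c<u(a)$ for every good pair $ac$.

\begin{lema}\label{bad}
The following bounds hold.
\begin{enumerate}
\item There are $O(\Delta)$ bad pairs.
\item Only $O(\Delta)$ edges of $H_1$ contain vertices $a<b<c$ with $ab$ and $bc$ good.
\end{enumerate}
\end{lema}
\duk
1. For each $a$, at most sixteen pairs $ac$ have $\nu(a,c)\ge u(a)$. Consider the other pairs. The width of $I(a,c)$ from $c$ is
$\log(1/x(a,c))$, and the width of $(c,\nu(a,c))$ from $u(a)$ is $\log(1/(1-x(a,c)))$. For fixed $a$, the latter intervals cover no
point more than fifteen times. With part 3 of Lemma~\ref{key} we get
$$
\sum_a\log\frac1{x(a,c)}\le8\log n,\qquad\sum_c\log\frac1{1-x(a,c)}\le15\log n .
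$$
So the first condition in (\ref{good}) fails for at most $23n\log n/\log L\ll\Delta$ pairs.

Suppose that it holds for $ac$. Then $\nu(a,c)-a\ge D(a)/L$. If the second condition fails, $c$ is one of the last fifteen
elements of $R(a)$ below $a+D(a)/L$. This happens for at most $15n$ pairs. If the third condition fails, $I(a,c)$ lies at distances
between $D(c)/L^2$ and $L\,D(c)$ from $c$, and its width from $c$ is at least $-\log(1-1/L)\ge1/L$. This happens for at most
$24nL\log L\ll\Delta$ pairs.

2. Fix one such triple in each of these edges. By (\ref{maxE}) and since $bc$ is good, $u(a)-b\ge c-b\ge D(b)/L$. Since $ab$ is
good, it follows that $u(a)-b>L(u(b)-b)$. As $b<c<u(b)$, we also have $u(a)-c>L(u(b)-c)$. So the interval $(u(b),u(a))$ has width
more than $\log L$ from $c$.

Let two distinct edges have triples $a<b<c$ and $a'<b'<c$ with the same $c$, where $a\le a'$. Then $a<b'$, and part 2 of
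Lemma~\ref{key} gives $u(a)\le\nu(b',c)<u(b')$. Thus the two intervals are disjoint. Each $c$ therefore occurs for at most
$\log n/\log L$ edges.
\kduk

\begin{lema}\label{structure}
By deleting $O(\Delta)$ edges from $H_1$ one can obtain a hypergraph $H^*$ in which every edge has the form $A\cup B$, where $A<B$
and $1\le|A|,|B|\le2$, and every pair $ac$ with $a\in A$ and $c\in B$ is good and lies in no other edge of $H^*$.
\end{lema}
\duk
Delete the edges counted in part 2 of Lemma~\ref{bad} and call the result $H_2$. A pair is {\em shared\/} if it lies in two or
more edges of $H_2$. If $a<b<c$ lie in an edge of $H_2$, then $ab$ or $bc$ is bad. We call this triple {\em exceptional\/} if
\begin{itemize}
\item[(i)] $ab$ is bad, and $ac$ or $bc$ is shared; or
\item[(ii)] $ab$ is good (so $bc$ is bad), and $ab$ or $ac$ is shared.
\end{itemize}

We first show that there are $O(\Delta)$ exceptional triples. In case (i), $ac$ and $bc$ lie in distinct edges, so
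$c\le u(a)\le\nu(b,c)$. This leaves at most sixteen values of $c$ for each bad pair $ab$. In case (ii), fix the bad pair $bc$ and
take the largest $a$ that occurs with it. The pairs $ab$ and $ac$ lie in distinct edges $E$ and $E'$. Let $a'<a$ also occur with
$bc$, where $a'\notin E\cup E'$. Part 1 of Lemma~\ref{key}, applied to $a'<a<b<c$, gives $u(a')\le c$. By (\ref{maxE}), $u(a')=c$.
The pairs $a'b$ are good and their intervals $I(a',b)$ have a common right end, so there are at most eight such $a'$. In both
cases each bad pair gives $O(1)$ triples, as required.

Let $\mathcal N$ consist of the bad pairs and the pairs inside exceptional triples. Then $|\mathcal N|\ll\Delta$. Every shared pair
belongs to $\mathcal N$. Indeed, two-element edges are not repeated, so a shared pair lies in a triple inside an edge of $H_2$, and
in a triple that is not exceptional only a bad pair can be shared.

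As long as some pair from $\mathcal N$ lies in one, two or three of the remaining edges, delete these edges. After at most
$3|\mathcal N|$ deletions we reach a hypergraph $H_3$ with two kinds of pairs. The {\em heavy\/} pairs belong to $\mathcal N$ and lie
in at least four edges. The {\em light\/} pairs do not belong to $\mathcal N$, so they are good and lie in one edge only.

Consider a triple $a<b<c$ in an edge of $H_3$. If it is exceptional, its three pairs are heavy. Otherwise one of $ab$, $bc$ is heavy
and the other two pairs are light. Hence, inside an edge, being equal or forming a heavy pair is an equivalence relation. It has at
most two classes and they are intervals of the edge. The heavy pairs form a $G_1$-free graph, because any four of them lie in four
distinct edges. By Lemma~\ref{cliq}, at most $3\cdot4|\mathcal N|$ edges of $H_3$ have only one class. Delete them to get $H^*$.

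Every edge of $H^*$ has two classes $A<B$, and the pairs between them are light. Suppose that $|A|\ge3$ or $|B|\ge3$. Then the edge
contains $a<b<c<d$ with $a\in A$, $d\in B$ and $b,c$ both in the large class. Two of the pairs $ac$, $bc$, $bd$ are heavy, so these
three pairs lie in three distinct edges of $H_3$. Part 1 of Lemma~\ref{key} gives $u(a)\le d$. This is impossible because $ad$ is good.
\kduk

We turn to the constructions. Let $\kappa,\lambda\in\N$ and let $\ell_1<\dots<\ell_t$ be positive integers with
\begin{equation}\label{ell}
\ell_i\ge\ell_{i-\kappa}+\ell_{i-\lambda}\quad\mbox{for }\max(\kappa,\lambda)<i\le t.
\end{equation}
Cut $[n]$ into consecutive intervals of length $w$, called {\em cells\/}, and discard the remainder. A {\em $(\lambda,\kappa)$-system\/}
has in every cell $\lambda$ {\em row classes\/}, labelled by the residues modulo $\lambda$, and $\kappa$ {\em column classes\/},
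labelled by the residues modulo $\kappa$. Each class is one vertex or two consecutive vertices. For every cell $z$ and every
{\em index\/} $i\in[t]$, the system has as an edge the union of the row class $i\bmod\lambda$ in cell $z$ and the column class
$i\bmod\kappa$ in cell $z+2\ell_t-\ell_i$, provided that this cell exists.

\begin{lema}\label{systems}
Take a union of $(\lambda,\kappa)$-systems and $(\kappa,\lambda)$-systems in which all row classes are mutually disjoint and all
column classes are mutually disjoint. This hypergraph is simple and $G_1$-free.
\end{lema}
\duk
An edge determines its row class and its index, so the hypergraph is simple. Suppose that $v_1<\dots<v_5$ and the distinct edges
$E_{13},E_{15},E_{23},E_{24}$ form a copy of $G_1$. The pairs $v_1v_3$, $v_1v_5$, $v_2v_4$ do not consist of consecutive vertices,
so each goes from the row class of its edge to the column class. By the symmetry of (\ref{ell}) we may assume that $E_{13}$ belongs
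to a $(\lambda,\kappa)$-system. Let $i$ be its index and let $z$ be the cell of $v_3$. The edge $E_{15}$ has the same row class as
$E_{13}$, so $v_5$ lies in a cell before $z+\ell_i$. We show that $v_4$ lies in cell $z+\ell_i$ or later, which is a contradiction.

If $v_2$ and $v_3$ lie in one class of $E_{23}$, then $v_2$ lies in cell $z$, and $v_4$ lies in cell $z+\ell_t$ or later. Otherwise
$E_{23}$ has the same column class as $E_{13}$. Since $v_2>v_1$, its index $j$ satisfies $j\ge i+\kappa$. The edge $E_{24}$ has the
same row class as $E_{23}$, and since $v_4>v_3$, its index $j'$ satisfies $j'\le j-\lambda$. So $v_4$ lies in the cell
$z+\ell_j-\ell_{j'}\ge z+\ell_{j-\kappa}\ge z+\ell_i$.
\kduk

\begin{veta}\label{exact}
With $\gamma=6/\log(27/4)$ and $\Delta=n\log n/\log\log n$, we have
\begin{enumerate}
\item $n\log n-O(n\log\log n)\le\ex_e(G_1,n)\le n\log n+O(\Delta)$,
\item $\gamma n\log n-O(n\log\log n)\le\ex_i(G_1,n)\le\gamma n\log n+O(\Delta)$.
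\end{enumerate}
\end{veta}
\duk
{\em The upper bounds.} Edges of $H_0$ have at most nine vertices, so it suffices to bound the size and the weight of $H^*$. For an
edge $E=A\cup B$ of $H^*$, call the pairs $ac$ with $a\in A$ and $c\in B$ its {\em cross pairs\/}. For a cross pair $ac$ of $E$, let
$\mu(a,c)$ be the least $d>c$ such that $ad$ is a cross pair of another edge. If $\mu(a,c)$ is undefined, then $E$ contains the last
cross pair starting at $a$. We ignore the at most $n$ edges for which this happens. For the other edges $c<\mu(a,c)<u(a)$, and we put
$$
y(a,c)=\frac{\mu(a,c)-c}{u(a)-c}.
$$
We let $E$ charge each $a\in A$ the amount $\max_{c\in B}\log(1/(1-y(a,c)))$ and each $c\in B$ the amount
$\max_{a\in A}\log(1/y(a,c))$.

For fixed $a$, the intervals $(c,\mu(a,c))$ coming from distinct edges are disjoint. Adding their widths from $u(a)$, we see that
the charges of the first kind to $a$ total at most $\log n$. Now fix $c$, and let $ac$ and $bc$ be cross pairs of distinct edges $E$
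and $E'$. Then $a\ne b$, say $a<b$. The cross pair from $b$ to $\mu(b,c)$ belongs to an edge other than $E'$. This edge is not $E$
either, because $bc$ lies in $E'$ only. Part 1 of Lemma~\ref{key} gives $u(a)\le\mu(b,c)$. So the intervals $(\mu(a,c),u(a))$ coming
from distinct edges are disjoint, and the charges of the second kind to $c$ total at most $\log n$. The sum of all charges is
therefore at most $2n\log n$.

For an edge $E$, choose $a\in A$ and $c\in B$ receiving the smallest charges from $E$ in their classes, and let $y=y(a,c)$. Then $E$
charges altogether at least
$$
\log\frac1{(1-y)^{|A|}\,y^{|B|}}.
$$
We have $y(1-y)\le1/4$, and $y^2(1-y)$ and $y(1-y)^2$ are at most $4/27$. So the total is at least $2$, $\log(27/4)$ or $4$ according as
$|E|$ is $2$, $3$ or $4$. In every case it is at least $2$ and at least $2|E|/\gamma$. Both upper bounds follow.

{\em The lower bounds.} For part 1 take one system with $w=\kappa=\lambda=1$ and $\ell_i=2^i$, where $t$ is largest with
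$\ell_t\le n/\log n$. It has at least $(n-2\ell_t)t=n\log n-O(n\log\log n)$ edges.

For part 2 let
$$
\rho=1+\frac1{\log n},\quad\kappa=\lceil\log_\rho(3/2)\rceil,\quad\lambda=\lceil\log_\rho3\rceil,\quad\ell_i=\lfloor\rho^i\log n\rfloor,
$$
and let $t$ be largest with $\ell_t\le n/(\log n)^2$. The $\ell_i$ increase, and (\ref{ell}) holds because
$\rho^{-\kappa}+\rho^{-\lambda}\le1$. Put $w=\lambda+2\kappa$ and split every cell into $\lambda$ singletons and $\kappa$ pairs of
consecutive vertices. Take a $(\lambda,\kappa)$-system with the singletons as row classes and the pairs as column classes, and a
$(\kappa,\lambda)$-system with these roles exchanged. Lemma~\ref{systems} applies to their union. All but $2\ell_t$ cells are the
starting cell of $2t$ edges with three vertices each. Since $w=\log_\rho(27/4)+O(1)\asymp\log n$ and
$t=(1-O(\log\log n/\log n))\log_\rho n$, the weight is at least
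$$
6t\,(n/w-2\ell_t-1)=\gamma n\log n-O(n\log\log n).
$$
\kduk

\section{Trees that separate hypergraphs from graphs}

Fix $T\ge2$. Constants in this section may depend on $T$. Let $G_T$ be the tree on $[T+4]$ in which $3$ is joined to $1$ and $2$,
and the vertices $T+4,T+3,\dots,4$ are joined alternately to $1,2,1,\dots$. (The same rule with $T=1$ gives $G_1$.) Its matrix is
$P_T$, up to the order of the rows. Let $G_T^*$ arise from $G_T$ by moving the vertices $1,2$, in this order, to the end. Its matrix is
the transposed one. Each of the two trees has an {\em outer\/} edge, joining its first and last vertex, and an {\em inner\/} edge,
joining the last vertex of its left part to the first vertex of its right part.

Let $F_T$ be obtained by identifying the inner edge of $G_T^*$ with the outer edge of $G_T$, the other vertices of $G_T$ being placed
between the ends of this edge. This is the gluing operation of Keszegh \cite{kesz}. The result is an orderly bipartite tree with
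$2T+5$ edges. For example,
$$
F_2=(\{1,9\},\{1,10\},\{2,9\},\{3,10\},\{4,6\},\{4,7\},\{4,9\},\{5,6\},\{5,8\}).
$$

\begin{lema}\label{gexF}
We have $\gex(F_T,n)\asymp n(\log n/\log\log n)^T$.
\end{lema}
\duk
The lower bound follows from (\ref{PT}) because $F_T$ contains $G_T$. For the upper bound, represent a graph by its upper triangular
adjacency matrix. In any occurrence of the matrix of $G_T$ or $G_T^*$, the inner edge forces all rows to precede all columns, so the
occurrence is an ordered copy of the tree. Hence $\gex(G_T,n)$ and $\gex(G_T^*,n)$ are at most $\Ex(P_T,n)$. In an $F_T$-free graph, the
edges that are outer edges of copies of $G_T$ form a $G_T^*$-free graph, and the remaining edges form a $G_T$-free graph. So
$\gex(F_T,n)\le2\,\Ex(P_T,n)$.
\kduk

The triangles of an $F_T$-free graph form a simple $F_T$-free hypergraph. We shall build an $F_T$-free graph with many more triangles than
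edges. It has three parts $V_0,V_1,V_2$, and for each $j$ modulo 3 the edges from $V_j$ to $V_{j+1}$ avoid $G_T$. The tool for this is
the construction of Pettie and Tardos \cite{peta} with alternating offsets, which we restate in the form we need.

Let $U=U_1\cup\dots\cup U_T$ be a finite ordered set with $U_1<\dots<U_T$. Order $\Z^U$ lexicographically, with earlier coordinates
more significant, and denote the unit vectors by $\ee_u$. Given $m\in\N$ and a function $s$ with integer values $0<s<m$, write $s_l=s$ for
odd $l$ and $s_l=m-s$ for even $l$.

\begin{lema}\label{PTlemma}
Consider a bipartite graph between ordered sets $X$ and $Y$. Let each $x\in X$ have a number $s(x)$ as above and a vector $r(x)\in\Z^U$.
Let each $y\in Y$ have a tuple $\tau(y)\in U_1\times\dots\times U_T$ and a vector $c(y)\in\Z^U$. Suppose that
\begin{itemize}
\item[\rm(a)] $c(y)=r(x)-\sum_{l=1}^Ts_l(x)\,\ee_{\tau_l(y)}$ for every edge $xy$;
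\item[\rm(b)] if $x<x'$ have a common neighbour, then $s(x)<s(x')$;
\item[\rm(c)] distinct neighbours of any $x$ have distinct tuples $\tau$;
\item[\rm(d)] if $y,y'$ lie in one component and $c(y)<c(y')$, then $y<y'$.
\end{itemize}
Then the graph, ordered so that $X<Y$, is $G_T$-free.
\end{lema}
\duk
Let $x<x'$ have a common neighbour $y$. Let $y'>y$ be a neighbour of $x$, and let $l$ be the first index with $\tau_l(y')\ne\tau_l(y)$.
By (a), $c(y')-c(y)$ is nonzero, and by (d) it is positive. Hence $\tau_l(y)<\tau_l(y')$ and the leading term of $c(y')-c(y)$ is
$s_l(x)\ee_{\tau_l(y)}$. We put $y'$ in the group $(l,x)$, and treat the neighbours of $x'$ after $y$ in the same way. By (b) and (d),
the groups are disjoint and appear from right to left in the order
$$
(1,x'),\ (1,x),\ (2,x),\ (2,x'),\ (3,x'),\ (3,x),\ \dots
$$
This list starts with $x'$ and switches between $x$ and $x'$ only $T$ times. A copy of $G_T$ with first vertices $x,x',y$ needs $T+1$
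vertices after $y$ adjacent, from right to left, to $x,x',x,\dots$. That would take $T+1$ switches.
\kduk

There are two difficulties in using this lemma three times. The shifts in (a) must be consistent around triangles. Also, the order of
$V_j$ is dictated by (d) for the edges from $V_{j-1}$, but it must satisfy (b) for the edges to $V_{j+1}$. The following auxiliary
structure deals with both.

Let $k,h\in\N$. Split $J=[Tk]$ into consecutive blocks $J_1,\dots,J_T$ of length $k$, and put $\varepsilon_i=(-1)^{l-1}$ for $i\in J_l$.
A {\em type\/} is a set $\alpha=\{\alpha_1,\dots,\alpha_T\}$ with $\alpha_l\in J_l$. There are $K=k^T$ types. Let $\Omega$ be the set of
all triples $(p,\alpha,A)$, where $p\in[h]^T$, $\alpha$ is a type, and $A$ is a $J\times J$ 0-1 matrix. Then $|\Omega|=b^T$, where
$$
b=hk\,2^{Tk^2}.
$$
We write $(p,\alpha,A)\to(p',\beta,B)$ if $p=p'$ and
$$
B[a,i]-A[a,i]=\varepsilon_i\,\one(a\in\alpha,\ i\in\beta)\quad\mbox{for all }a,i\in J,
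$$
where $\one(\cdot)$ is $1$ if the condition holds and $0$ otherwise. Each element of $\Omega$ has at most one out-neighbour and at most
one in-neighbour of each type. For any two types $\alpha,\beta$ there are exactly $2^{-T^2}b^T/K$ arrows from type $\alpha$ to type $\beta$.

We give the elements of $\Omega$ two labels. For $v=(p,\alpha,A)$ let $\tau_l(v)=(p_l,\alpha_l,A_l)$, where $A_l$ consists of the rows of
$A$ indexed by $J_l$. Let $U_l$ be the set of the $b$ possible values of $\tau_l$. Order $U=\bigcup U_l$ by the middle entry, breaking ties
arbitrarily. The map $\tau=(\tau_1,\dots,\tau_T)$ is injective.

Next let $Q=Tk(Tk+1)$ and $m=(h^T+2)4^Q$, and fix a bijection $\rk:[h]^T\to[h^T]$. For $i\in J$ and $0\le a\le Tk$ put
$W(a,i)=4^{Q-(i-1)(Tk+1)-a-1}$. These are the powers $4^{Q-1},\dots,4^0$, listed first by $i$ and then by $a$. For $w=(p,\beta,B)$ let
$$
s(w)=\rk(p)\,4^Q+\sum_{i\in J}\Big(\one(i\notin\beta)\,W(0,i)+\sum_{a\in J}B[a,i]\,W(a,i)\Big).
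$$
Then $0<s(w)<m$ and $s$ is injective. It orders $\Omega$ first by $\rk(p)$ and then lexicographically by the digits
\begin{equation}\label{digits}
\one(i\notin\beta),\ B[1,i],\ \dots,\ B[Tk,i]\qquad(i=1,\dots,Tk).
\end{equation}

A {\em node\/} is a pair $x=(w_x,v_x)$ of elements of $\Omega$ with the same type, called the type of $x$. There are $b^{2T}/K$ nodes. We
write $x\Rightarrow y$ if $v_x\to w_y$. A {\em cycle\/} is an ordered triple of nodes with $x\Rightarrow y\Rightarrow z\Rightarrow x$. It is
given by three types and three arrows, so the number of cycles is
\begin{equation}\label{cycles}
K^3\,(2^{-T^2}b^T/K)^3=2^{-3T^2}b^{3T}.
\end{equation}
For nodes $x,y$ put
$$
\omega(x,y)=-\sum_{l=1}^Ts_l(w_x)\,\ee_{\tau_l(v_y)}.
$$

\begin{lema}\label{potential}
For every node $z$ there are maps $\phi_z,\psi_z:\Omega\to\Z^U$ with the following properties.
\begin{enumerate}
\item Each value has at most $Tk$ nonzero coordinates, all of absolute value at most $m$.
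\item If $w,w'$ have the same first entry $p$ and $s(w)<s(w')$, then $\psi_z(w)<\psi_z(w')$.
\item If $x\Rightarrow y\Rightarrow z\Rightarrow x$, then $\psi_z(w_y)-\phi_z(v_x)=\omega(x,y)$.
\end{enumerate}
\end{lema}
\duk
If $v\to w_z$ and $v$ has type $\beta$, then $\tau_l(v)$ depends only on $w_z$ and $\beta_l$, and its middle entry is $\beta_l$. So there is
a map $f:J\to U$, with $f(i)$ having middle entry $i$, such that
\begin{equation}\label{tauloc}
\tau_l(v)=f(\beta_l)\quad\mbox{whenever $v\to w_z$ and $v$ has type $\beta$.}
\end{equation}
The map $f$ is increasing. Write $v_z=(q,\delta,C)$ and put
$$
\sigma=\rk(q)\,4^Q+\sum_{i\in J}\Big(W(0,i)+\sum_{a\in J}C[a,i]\,W(a,i)\Big),\qquad
\theta(i)=W(0,i)-\varepsilon_i\sum_{a\in\delta}W(a,i).
$$
The definition of $s$ gives
\begin{equation}\label{sloc}
s(w)=\sigma-\sum_{a\in\alpha}\theta(a)\quad\mbox{whenever $v_z\to w$ and $w$ has type $\alpha$.}
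\end{equation}
Let $\sigma_i=\sigma$ if $\varepsilon_i=1$, and $\sigma_i=m-\sigma$ otherwise. We have $4^Q\le\sigma_i\le m$, and $\theta(i)$ lies between
$\frac23W(0,i)$ and $\frac43W(0,i)$. Consequently
\begin{equation}\label{super}
\mbox{each term of $\sigma_i,\theta(1),\dots,\theta(Tk)$ is positive and exceeds the sum of the later terms.}
\end{equation}
Define
\begin{align*}
\phi_z(p,\alpha,A)&=\sum_{i\in J}\Big(\sum_{a\in J}A[a,i]\,\theta(a)\Big)\ee_{f(i)},\\
\psi_z(p,\beta,B)&=\sum_{i\in J}\Big(-\one(i\in\beta)\,\sigma_i+\sum_{a\in J}B[a,i]\,\theta(a)\Big)\ee_{f(i)}.
\end{align*}
Property 1 is clear. By (\ref{super}) and since $f$ is increasing, $\psi_z$ orders the elements with a given $p$ lexicographically by the
digits (\ref{digits}). This is property 2.

For property 3, let $x$ and $y$ have types $\alpha$ and $\beta$. Since $v_x\to w_y$,
$$
\psi_z(w_y)-\phi_z(v_x)=-\sum_{i\in\beta}\Big(\sigma_i-\varepsilon_i\sum_{a\in\alpha}\theta(a)\Big)\ee_{f(i)}.
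$$
Take $i=\beta_l$. Since $v_z\to w_x$, the bracket equals $s_l(w_x)$ by (\ref{sloc}). Since $v_y\to w_z$, we have $f(i)=\tau_l(v_y)$ by
(\ref{tauloc}).
\kduk

We now define a graph $\Gamma$. Let $N=12Tkm$. Each of its parts $V_0,V_1,V_2$ is a copy of the set of all $(x,g)$, where $x$ is a node and
$g=(g^0,g^1,g^2)\in([N]^U)^3$. The indices of the parts and the superscripts are read modulo 3. We join $(x,g)\in V_j$ to
$(y,\bar g)\in V_{j+1}$ if $x\Rightarrow y$ and
\begin{equation}\label{edges}
\bar g^{\,j}-g^j=\omega(x,y),\qquad \bar g^{\,j+1}-g^{j+1}=\phi_x(v_y),\qquad g^{j-1}-\bar g^{\,j-1}=\psi_y(w_x).
\end{equation}
We order the vertices $(x,g)$ of $V_j$ first by $\rk(p)$, where $p$ is the first entry of $w_x$, then by $g^{j-1}$, and then arbitrarily.
Finally, we put $V_0<V_1<V_2$.

\begin{lema}\label{Gamma}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item It is $F_T$-free.
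\item It has $n_0$ vertices, where $\log n_0\ll b\log b$, and it has $\gg n_0Kb^T$ triangles.
\end{enumerate}
\end{lema}
\duk
1. We apply Lemma~\ref{PTlemma} to $X=V_j$ and $Y=V_{j+1}$. A vertex $(x,g)\in X$ gets the number $s(w_x)$ and the vector $g^j$. A vertex
$(y,\bar g)\in Y$ gets the tuple $\tau(v_y)$ and the vector $\bar g^{\,j}$. Condition (a) is the first equation in (\ref{edges}). Along an
edge, $v_x$ and $w_y$ have the same first entry. So the first entry of $w_y$ is constant on a component, which gives (d). For a neighbour
$(y,\bar g)$ of a given $(x,g)$, the tuple $\tau(v_y)$ determines $v_y$ and hence the type of $y$. The type determines the out-neighbour
$w_y$ of $v_x$, and then (\ref{edges}) determines $\bar g$. This gives (c).

For (b), let $(x,g)$ and $(x',g')$ be distinct neighbours of $(y,\bar g)$. If $w_x=w_{x'}$, then $v_x$ and $v_{x'}$ are in-neighbours of $w_y$
of the same type, so $x=x'$ and $g=g'$. Hence we may assume that $s(w_x)<s(w_{x'})$, and we must show that $(x,g)$ comes first. If $w_x$ and
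$w_{x'}$ have different first entries, this is decided by $\rk$. Otherwise the third equation in (\ref{edges}) and part 2 of
Lemma~\ref{potential} give $g^{j-1}<g'^{\,j-1}$.

Thus there is no $G_T$ between $V_0$ and $V_1$ or between $V_1$ and $V_2$. The case $j=2$ says that there is no $G_T^*$ between $V_0$ and $V_2$.
Suppose that $\Gamma$ contains $F_T$, and consider the edge common to its two halves. If this edge joins $V_0$ to $V_2$, then the outer half is
a $G_T^*$ between $V_0$ and $V_2$. If it joins $V_0$ to $V_1$ or $V_1$ to $V_2$, then the inner half is a $G_T$ between these two parts. Both are
impossible.

2. We have $n_0=3(b^{2T}/K)N^{3Tb}$ and $\log N\ll\log h+k^2\ll\log b$. So $\log n_0\ll b\log b$.

Let $x_0\Rightarrow x_1\Rightarrow x_2\Rightarrow x_0$ be a cycle. The vertices $(x_j,g_j)\in V_j$ form a triangle exactly when, for each $j$,
$$
g^j_{j+1}-g^j_j=\omega(x_j,x_{j+1}),\quad g^j_j-g^j_{j+2}=\phi_{x_{j+2}}(v_{x_j}),\quad g^j_{j+1}-g^j_{j+2}=\psi_{x_{j+2}}(w_{x_{j+1}}).
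$$
By part 3 of Lemma~\ref{potential} these equations are consistent. So each $g_0$ determines integer vectors $g_1$ and $g_2$ that solve them. Each
of these is $g_0$ plus a fixed vector with at most $3Tk$ nonzero coordinates of absolute value at most $m$. For all but a fraction $6Tkm/N=1/2$ of
the choices of $g_0$, both stay in $([N]^U)^3$. By (\ref{cycles}), the number of triangles is at least
$\frac12\,2^{-3T^2}b^{3T}N^{3Tb}\gg n_0Kb^T$.
\kduk

\begin{veta}\label{separ}
For every $T\ge2$, the orderly bipartite tree $F_T$ satisfies
\begin{enumerate}
\item $\gex(F_T,n)\asymp n(\log n)^T/(\log\log n)^T$,
\item $n(\log n)^T/(\log\log n)^{T/2}\ll\ex_e(F_T,n)\le\ex_i(F_T,n)\ll n(\log n)^T$.
\end{enumerate}
The lower bound in 2 holds already for $3$-uniform hypergraphs.
\end{veta}
\duk
1. This is Lemma~\ref{gexF}.

2. By part 1, $d_j(n)\ll(\log^{(j)}n/\log^{(j+1)}n)^T$, where $\log^{(j)}$ is the $j$ times iterated logarithm. The product in
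Theorem~\ref{general} telescopes and is $\ll(\log\log n)^T$. With (\ref{weight}) this gives the upper bound.

For the lower bound, let $n$ be large and let
$$
k=\Big\lfloor\sqrt{\frac{\log\log n}{2T}}\Big\rfloor,\qquad h=\Big\lfloor\frac{\eta\log n}{k\,2^{Tk^2}\log\log n}\Big\rfloor,
$$
where $\eta>0$ is a small constant. Since $2^{Tk^2}\le\sqrt{\log n}$, we have $h\to\infty$ and $b\sim\eta\log n/\log\log n$. Also
$K\asymp(\log\log n)^{T/2}$. By Lemma~\ref{Gamma}, $n_0\le n$ if $\eta$ is small enough. Place $\lfloor n/n_0\rfloor$ copies of $\Gamma$ one after
another. As $F_T$ is connected, the resulting graph is $F_T$-free. Its $\gg nKb^T$ triangles form the required hypergraph.
\kduk

\section{Concluding remarks}

For the trees $F_T$, Theorems~\ref{general} and \ref{separ} give
$$
d(d(n))^{1/2}\ll\frac{\ex_e(F_T,n)}{\gex(F_T,n)}\ll d(d(n))^{1+o(1)}.
$$
So the factor lost in Theorem~\ref{general} is of the right form, but we have not determined its best exponent. The square root arises because
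each component of the relation $\to$ has degrees at most $k^T$ and is indexed by matrices with $T^2k^2$ entries.

\begin{prob}
What is the order of $\ex_e(F_T,n)$? Is there an orderly bipartite forest with superlinear $\gex(F,n)$ for which the ratio
$\ex_e(F,n)/\gex(F,n)$ is $d(d(n))^{1-o(1)}$?
\end{prob}

The relation (\ref{guess}) holds for $G_1$ and for all forests with linear $\gex(F,n)$. Our counterexamples use the bound (\ref{PT}) in an
essential way, and they say nothing about forests with smaller extremal functions.

\begin{prob}
Does (\ref{guess}) hold for every star forest, that is, for every orderly bipartite forest with at least two edges in which all vertices of the
right part have degree one?
\end{prob}

Finally, the upper and lower error terms in Theorem~\ref{exact} do not match.

\begin{prob}
Find the second terms in the asymptotics of $\ex_e(G_1,n)$ and $\ex_i(G_1,n)$.
\end{prob}

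\begin{thebibliography}{99}

\bibitem{bbm}
{\sc J. Balogh, B. Bollob\'as and R. Morris}, Hereditary properties of partitions, ordered graphs and ordered hypergraphs,
{\it European J. Combin.} {\bf 27} (2006), 1263--1281.

\bibitem{bg}
{\sc D. Bienstock and E. Gy\H ori}, An extremal problem on sparse 0-1 matrices, {\it SIAM J. Discrete Math.} {\bf 4} (1991), 17--27.

\bibitem{fure}
{\sc Z. F\"uredi}, The maximum number of unit distances in a convex $n$-gon, {\it J. Combin. Theory Ser. A} {\bf 55} (1990), 316--320.

\bibitem{gp}
{\sc D. Gerbner and C. Palmer}, Counting copies of a fixed subgraph in $F$-free graphs, {\it European J. Combin.} {\bf 82} (2019), 103001.

\bibitem{gl}
{\sc L. Gishboliner and X. Li}, Extremal numbers of acyclic matrices, arXiv:2609.20726.

\bibitem{kesz}
{\sc B. Keszegh}, On linear forbidden submatrices, {\it J. Combin. Theory Ser. A} {\bf 116} (2009), 232--241.

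\bibitem{klaz}
{\sc M. Klazar}, Extremal problems for ordered (hyper)graphs: applications of Davenport--Schinzel sequences,
{\it European J. Combin.} {\bf 25} (2004), 125--140. Statement numbers refer to arXiv:math/0305037.

\bibitem{km}
{\sc M. Klazar and A. Marcus}, Extensions of the linear bound in the F\"uredi--Hajnal conjecture,
{\it Adv. in Appl. Math.} {\bf 38} (2007), 258--266.

\bibitem{pata}
{\sc J. Pach and G. Tardos}, Forbidden paths and cycles in ordered graphs and matrices, {\it Israel J. Math.} {\bf 155} (2006), 359--380.

\bibitem{peta}
{\sc S. Pettie and G. Tardos}, A refutation of the Pach--Tardos conjecture for 0-1 matrices, arXiv:2407.02638.

\bibitem{tard}
{\sc G. Tardos}, On 0-1 matrices and small excluded submatrices, {\it J. Combin. Theory Ser. A} {\bf 111} (2005), 266--288.

\bibitem{zhang}
{\sc W. Zhang}, Improved bounds on the extremal function of hypergraphs, arXiv:1807.02411.

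\end{thebibliography}

\end{document}
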